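\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Supp}{\operatorname{supp}}

\begin{document}

\title[Glassey-Strauss without Singular Integrals]
      {The 3D Relativistic Vlasov-Maxwell System:\\
       Glassey-Strauss' Theorem\\ without Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of R. Glassey and W. Strauss, a $C^1$ solution of the three-dimensional
relativistic Vlasov-Maxwell system can blow up only if the momenta of the particles become
unbounded. We prove this by using one integration by parts twice. No second-order
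representation formula, cancellation property of a kernel or principal value is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov-Maxwell equations}

Consider a collisionless plasma made of one species of particles, with all physical constants
set to $1$. Its state is given by the density $f\equiv f(t,x,\xi)$ of particles with position
$x\in\R^3$ and momentum $\xi\in\R^3$, and by the electromagnetic field $F=(E,B)\equiv F(t,x)$.
The velocity of a particle and the force acting on it are
$$
v(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}}\,,\qquad K(t,x,\xi)=E(t,x)+v(\xi)\times B(t,x)\,.
$$
With $\rho_f=\int f\,d\xi$ and $j_f=\int vf\,d\xi$, the equations of motion read
\begin{equation}\label{RVM}
\begin{gathered}
\pa_tf+v\cdot\nabla_xf+\Div_\xi(Kf)=0\,,\\
\pa_tE=\curl_xB-j_f\,,\qquad \pa_tB=-\curl_xE\,,\\
\Div_xE=\rho_f\,,\qquad \Div_xB=0\,.
\end{gathered}
\end{equation}
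The values of $f$ and $F$ at $t=0$ are denoted by $f^{in}$ and $F^{in}=(E^{in},B^{in})$. The
last line of \eqref{RVM} at $t=0$ is the usual compatibility condition on these data.

\subsection{The continuation criterion}

Let $R_f(t)$ be the least $R\ge0$ such that $f(t,x,\xi)=0$ whenever $|\xi|>R$.

\begin{Thm}[Glassey-Strauss \cite{GS}]\label{TH}
Let $0<\tau<\infty$. Suppose that $f\in C^1([0,\tau)\times\R^3\times\R^3)$ and
$(E,B)\in C^1([0,\tau)\times\R^3)$ solve \eqref{RVM}, with $f^{in}\in C^1_c(\R^3\times\R^3)$
and $(E^{in},B^{in})\in C^2\cap W^{2,\infty}(\R^3)$. If
$$
\varlimsup_{t\to\tau^-}\left(\|f(t)\|_{W^{1,\infty}_{x,\xi}}
   +\|(E,B)(t)\|_{W^{1,\infty}_x}\right)=+\infty\,,
$$
then $\varlimsup_{t\to\tau^-}R_f(t)=+\infty$.
\end{Thm}

This contains the statement in \cite{BGP}, where $F^{in}\in C^2_c$ and $f^{in}\ge0$. The larger
class of fields leaves room for the Coulomb tail of a nonzero total charge.

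Glassey and Strauss write $F$, and then $\nabla_xF$, as integrals over the backward light cone
in which $f$ is not differentiated. Their formula for $\nabla_xF$ involves the square of the
streaming operator $\pa_t+v\cdot\nabla_x$, and a non-integrable kernel whose mean on the sphere
has to be shown to vanish. Bouchut, Golse and Pallard \cite{BGP} shortened the argument. They
obtain the same structure from a second-order division lemma for the fundamental solution of the
wave equation, and the zero mean from the theory of homogeneous distributions. Klainerman and
Staffilani \cite{KS} gave a different proof by Fourier analysis. The second-order formula remains
the standard tool in recent work such as \cite{Bi,CG}. The criterion itself is quoted as the last
step of the proof of global existence for large smooth data in the preprint \cite{OAI}.

The point of the present paper is that the formula for $\nabla_xF$ can be dispensed with. We
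differentiate the formula for $F$ under the integral sign, and proceed as follows.

(a) Within a distance $\de$ of the vertex of the cone, the derivative is left on $f$. We
integrate by parts only on the rest of the cone, and $\de$ does not tend to $0$ in this step. All
integrals then converge absolutely, and only the size of the kernels matters.

(b) The field appearing under the integral sign is treated as part of the test function. The
first-order identity that gave the formula for $F$ (Lemma \ref{LM}) then applies again as it
stands, and the streaming operator is never squared.

Thus the second-order division lemma, the zero-mean condition, the principal value and its Dirac
correction all disappear, and nothing takes their place.

The ingredients that remain are classical. Identity \eqref{Split} is Glassey and Strauss'
splitting of derivatives, and \eqref{Rep} is their formula for the field; both are proved below.
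The plan of bounding $F$ first, and then $\nabla_xF$ by the logarithm of $\nabla_xf$, is also
theirs (see the summary in \cite{LS}). A cut at a small radius occurs in \cite{GS,BGP} too, but
there it serves to estimate the principal value once this has been constructed. The cut in (a) is
modelled on the treatment of the Biot-Savart law by Beale, Kato and Majda \cite{BKM}, as is the
reduction to a linear Gronwall inequality. What is new, as far as we know, is the observation
that (a) and (b) replace the whole second-order analysis.

\section{Characteristics and Kirchhoff's formula}\label{S-PREL}

Let $Z(s;t,x,\xi)=(X,\Xi)(s)$ solve
$$
\dot X=v(\Xi)\,,\qquad\dot\Xi=K(s,X,\Xi)\,,\qquad(X,\Xi)(t)=(x,\xi)\,.
$$
Since $|v|<1$ and $|K|\le|E|+|B|$, first $X$ and then $\Xi$ stay bounded on compact subintervals
of $[0,\tau)$. Hence $Z$ is defined, and of class $C^1$, for all $s,t\in[0,\tau)$. As
$\Div_\xi K=0$,
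\begin{equation}\label{Transp}
f(t,x,\xi)=f^{in}(Z(0;t,x,\xi))\,,\qquad\hbox{so that }|f|\le\|f^{in}\|_{L^\infty}\,.
\end{equation}
The flow carries the compact set $\Supp f^{in}$ continuously, so $R_f$ is bounded on $[0,\tau']$
for each $\tau'<\tau$. To prove Theorem \ref{TH}, we may therefore assume that
\begin{equation}\label{Hyp}
f(t,x,\xi)=0\qquad\hbox{for }0\le t<\tau\,,\ x\in\R^3\,,\ |\xi|>R
\end{equation}
for some finite $R$, and we must bound $f$, $\nabla_{x,\xi}f$, $F$ and $\nabla_xF$ uniformly. From
now on all integrals in $\xi$ are in effect over $|\xi|\le R$, and $C$ denotes constants depending
only on $\tau$, $R$, $\|f^{in}\|_{W^{1,\infty}}$ and $\|F^{in}\|_{W^{2,\infty}}$.

The field is not known to be bounded, even at a fixed time, so we localize. Fix $x^*\in\R^3$, on
which no constant will depend, and set
$$
\begin{gathered}
\Gamma=\{(t,x)\,:\,0\le t<\tau\,,\ |x-x^*|\le\tau-t\}\,,\\
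M_0(t)=\max_{x:\,(t,x)\in\Gamma}|F(t,x)|\,,\qquad
M_1(t)=\max_{x:\,(t,x)\in\Gamma}|\nabla_xF(t,x)|\,.
\end{gathered}
$$
These two functions are finite and continuous on $[0,\tau)$. If $(t,x)\in\Gamma$, then $\Gamma$
contains the points $(t-|y|,x+y)$ for $|y|\le t$, and the points $(s,X(s))$ for $0\le s\le t$.

Given $(t,x)$ and a function $g$ of time, position and possibly momentum, we denote its retarded
value by
$$
[g](y,\xi)=g(t-|y|,x+y,\xi)\,,\qquad|y|\le t\,.
$$
We also write $r=|y|$, $\om=y/r$, $\pa_0=\pa_t$ and $\pa_i=\pa_{x_i}$ for $i=1,2,3$, and we let
$e_1,e_2,e_3$ be the canonical basis of $\R^3$.

Maxwell's equations give $\Box E=-\nabla_x\rho_f-\pa_tj_f$ and $\Box B=\curl_xj_f$, where
$\Box=\pa_t^2-\Delta_x$. In other words
$$
\Box F=\sum_{k=0}^3\int m_k(\xi)\,\pa_kf\,d\xi\,,\qquad
m_0=(-v,0)\,,\quad m_i=(-e_i,e_i\times v)\,.
$$
Kirchhoff's formula for the wave equation now reads
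\begin{equation}\label{Kirch}
F(t,x)=F^0(t,x)+\sum_{k=0}^3\int_{r<t}\int\frac{m_k}{4\pi r}\,[\pa_kf]\,d\xi\,dy\,,
\end{equation}
where
$$
F^0(t,x)=\frac1{4\pi}\int_{\Sph}\left(F^{in}+t\,\om\cdot\nabla F^{in}+t\,G^{in}\right)
(x+t\om)\,d\om
$$
and $G^{in}=\pa_tF|_{t=0}=(\curl B^{in}-j_{f^{in}},-\curl E^{in})$. (Kirchhoff's formula holds
for $C^2$ functions. After mollification in $x$, the field is $C^2$ in $(t,x)$ by the second line
of \eqref{RVM}, and every term converges when the mollifier is removed.) Clearly
$|F^0|+|\nabla_xF^0|\le C$.

\section{An integration by parts lemma}

Let $\MM_n$ be the set of smooth functions of $(y,\xi)\in(\R^3\setminus0)\times\R^3$, with scalar,
vector or matrix values, that are homogeneous of degree $n$ in $y$. Such a function is $O(r^n)$
for $|\xi|\le R$. Its $\xi$-derivatives lie in $\MM_n$ and its $y$-derivatives in $\MM_{n-1}$.
Because $|v|<1$, the following functions belong to $\MM_0$:
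$$
b_0=-\frac1{1+v\cdot\om}\,,\qquad b_i=\om_ib_0\,,\qquad a_0=b_0v\,,\qquad a_i=e_i+b_iv\,.
$$

\begin{Lem}\label{LM}
Let $0<\de\le t<\tau$, $x\in\R^3$ and $k\in\{0,1,2,3\}$. For each function $\psi(y,\xi)$ that is
$C^1$ for $0<|y|\le t$ and $\xi\in\R^3$,
\begin{multline}\label{IBP}
\int_{\de<r<t}\int\psi\,[\pa_kf]\,d\xi\,dy=\beta(t)-\beta(\de)\\
-\int_{\de<r<t}\int\Big(\Div_y(\psi a_k)+[K]\cdot\nabla_\xi(\psi b_k)\Big)[f]\,d\xi\,dy\,,
\end{multline}
where
$$
\beta(r)=r^2\int_{\Sph}\int\big((\om\cdot a_k)\,\psi\,[f]\big)(r\om,\xi)\,d\xi\,d\om\,.
$$
\end{Lem}

\begin{proof}
By the chain rule, $\nabla_y[f]=[\nabla_xf]-\om[\pa_tf]$. Taking the inner product with $v$ and
using the Vlasov equation gives
$$
v\cdot\nabla_y[f]+\Div_\xi[Kf]=-(1+v\cdot\om)[\pa_tf]\,.
$$
Solving these two relations for $[\pa_tf]$ and $[\nabla_xf]$, we get
\begin{equation}\label{Split}
[\pa_kf]=a_k\cdot\nabla_y[f]+b_k\Div_\xi[Kf]\,.
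\end{equation}
Multiply by $\psi$ and apply the divergence theorem in $y$ and in $\xi$. By \eqref{Hyp}, there
is no boundary term in $\xi$.
\end{proof}

For vector-valued $\psi$, the lemma is applied to each component.

\section{Bounds on the field}

Use Lemma \ref{LM} in \eqref{Kirch} with $\psi=m_k/(4\pi r)\in\MM_{-1}$. Here $\beta(\de)=O(\de)$
and the integrand on the right of \eqref{IBP} is $O(r^{-2})$, so we can let $\de\to0$. Since $K$
is linear in $F$, the result has the form
\begin{equation}\label{Rep}
F(t,x)=F^1(t,x)+\int_{r<t}\int\big(p+q[F]\big)[f]\,d\xi\,dy\,,
\end{equation}
with a vector $p\in\MM_{-2}$ and a matrix $q\in\MM_{-1}$ that depend neither on $(t,x)$ nor on
the solution. Nothing else about $p$ and $q$ will be used. The term $F^1$ collects $F^0$ and the
boundary terms $\beta(t)$:
$$
F^1(t,x)=F^0(t,x)+\frac t{4\pi}\sum_{k=0}^3\int_{\Sph}\int
\big(\om\cdot a_k(\om,\xi)\big)\,m_k(\xi)\,f^{in}(x+t\om,\xi)\,d\xi\,d\om\,.
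$$
In particular $|F^1|+|\nabla_xF^1|\le C$.

Taking $(t,x)\in\Gamma$ in \eqref{Rep} and using \eqref{Transp}, we find that
$$
M_0(t)\le C+C\int_0^t\left(\frac1{r^2}+\frac{M_0(t-r)}r\right)r^2dr\le C+C\int_0^tM_0(s)\,ds\,.
$$
Gronwall's inequality gives $M_0\le C$. As $x^*$ is arbitrary,
\begin{equation}\label{BdF}
|F|\le C\qquad\hbox{on }[0,\tau)\times\R^3\,.
\end{equation}

\section{Bounds on the gradients}

\subsection{Estimating $\nabla_{x,\xi}f$}

By \eqref{BdF}, there is a constant $C_1$, of the same kind as $C$, such that the Jacobian matrix
of $(v,K)$ with respect to $(x,\xi)$ has norm at most $C_1(1+M_1(s))$ whenever $(s,x)\in\Gamma$.
Introduce the increasing function
$$
L(t)=C_1\int_0^t\big(1+M_1(s)\big)\,ds\,.
$$
For $(t,x)\in\Gamma$, the linearized characteristic equations show that the Jacobian matrix of
$Z(0;t,\cdot,\cdot)$ at $(x,\xi)$ has norm at most $e^{L(t)}$. Hence, by \eqref{Transp},
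\begin{equation}\label{BdDf}
|\nabla_{x,\xi}f(t,x,\xi)|\le Ce^{L(t)}\,,\qquad(t,x)\in\Gamma\,,\ \xi\in\R^3\,.
\end{equation}

\subsection{Estimating $\nabla_xF$}

In \eqref{Rep}, the domain of integration and the integrable kernels $p,q$ do not depend on $x$,
while $f$ and $F$ are $C^1$. We may thus differentiate in $x_i$ under the integral sign. Let
$(t,x)\in\Gamma$ with $t>0$, and set $\psi=p+q[F]$. For any $\de\in(0,t]$,
$$
\pa_iF(t,x)=\pa_iF^1(t,x)+I_1+I_2+I_3\,,
$$
where
$$
\begin{gathered}
I_1=\int_{r<t}\int q\,[\pa_iF]\,[f]\,d\xi\,dy\,,\\
I_2=\int_{r<\de}\int\psi\,[\pa_if]\,d\xi\,dy\,,\qquad
I_3=\int_{\de<r<t}\int\psi\,[\pa_if]\,d\xi\,dy\,.
\end{gathered}
$$
Maxwell's equations and the bound $|j_f|\le C$ give $|\pa_tF|\le C(1+|\nabla_xF|)$, so that
$|\nabla_y[F]|\le C(1+M_1(t-r))$. Together with \eqref{BdF}, this shows that, for
$0<r\le t<\tau$ and $|\xi|\le R$,
\begin{equation}\label{BdPsi}
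|\psi|+|\nabla_\xi\psi|\le\frac C{r^2}\,,\qquad
|\nabla_y\psi|\le\frac C{r^3}+\frac{CM_1(t-r)}r\,.
\end{equation}

The first two integrals are bounded directly, the second by means of \eqref{BdDf} and
\eqref{BdPsi}:
$$
|I_1|\le C\int_0^tM_1(s)\,ds\,,\qquad|I_2|\le C\de e^{L(t)}\,.
$$
To the third we apply Lemma \ref{LM}. Both boundary terms are bounded by $C$, because
$r^2|\psi|\le C$. The last integral in \eqref{IBP} is estimated with \eqref{BdF} and
\eqref{BdPsi}. This yields
$$
\begin{aligned}
|I_3|&\le C+C\int_\de^t\left(\frac1{r^3}+\frac{M_1(t-r)}r\right)r^2dr\\
&\le C+C\ln\frac t\de+C\int_0^tM_1(s)\,ds\,.
\end{aligned}
$$
Adding up and taking the maximum in $x$, we obtain
\begin{equation}\label{BdDF}
M_1(t)\le C\left(1+\de e^{L(t)}+\ln\frac t\de+\int_0^tM_1(s)\,ds\right)\,,
\quad0<\de\le t<\tau\,.
\end{equation}

\subsection{Proof of Theorem \ref{TH}}

Choose $\de=te^{-L(t)}$ in \eqref{BdDF}. Then $\de e^{L(t)}\le\tau$ and $\ln(t/\de)=L(t)$. By the
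definition of $L$,
$$
M_1(t)\le C+C\int_0^tM_1(s)\,ds\,,\qquad0\le t<\tau\,.
$$
Gronwall's inequality gives $M_1\le C$, hence $L\le C$, and \eqref{BdDf} bounds $\nabla_{x,\xi}f$
on $\Gamma\times\R^3$. Now $\Gamma$ contains $(t,x^*)$ for all $t\in[0,\tau)$, and $x^*$ is
arbitrary. Recalling \eqref{Transp} and \eqref{BdF}, we conclude that
\begin{equation}\label{Final}
\sup_{0\le t<\tau}\left(\|f(t)\|_{W^{1,\infty}_{x,\xi}}
+\|(E,B)(t)\|_{W^{1,\infty}_x}\right)\le C\,.
\end{equation}
This proves the theorem.\qed

\smallskip
\noindent
{\bf Remark.} The compactness of $\Supp f^{in}$ served only to reduce the theorem to \eqref{Hyp}.
Hence \eqref{Final} holds for every $C^1$ solution satisfying \eqref{Hyp} with
$f^{in}\in W^{1,\infty}$ and $F^{in}\in C^2\cap W^{2,\infty}$. This covers solutions that are
periodic in $x$ or independent of $x_3$. It also covers the planar system, viewed as independent
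of $x_3$ with $\xi\in\R^2$, since the dimension of the momentum variable plays no role above.

\begin{thebibliography}{9}

\bibitem{BKM}
J. T. Beale, T. Kato, A. Majda,
\emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations},
Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{Bi}
L. Bigorgne,
\emph{Global existence and modified scattering for the solutions to the Vlasov-Maxwell system
with a small distribution function}, arXiv:2208.08360.

\bibitem{BGP}
F. Bouchut, F. Golse, C. Pallard,
\emph{Classical solutions and the Glassey-Strauss theorem for the 3D Vlasov-Maxwell system},
Arch. Rational Mech. Anal. \textbf{170} (2003), 1--15; arXiv:math/0301175.

\bibitem{CG}
P. Constantin, H. Grayer II,
\emph{Radiative Vlasov-Maxwell equations}, arXiv:2504.01687.

\bibitem{GS}
R. Glassey, W. Strauss,
\emph{Singularity formation in a collisionless plasma could occur only at high velocities},
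Arch. Rational Mech. Anal. \textbf{92} (1986), 59--90.

\bibitem{KS}
S. Klainerman, G. Staffilani,
\emph{A new approach to study the Vlasov-Maxwell system},
Commun. Pure Appl. Anal. \textbf{1} (2002), 103--125.

\bibitem{LS}
J. Luk, R. M. Strain,
\emph{Strichartz estimates and moment bounds for the relativistic Vlasov-Maxwell system II.
Continuation criteria in the 3D case}, arXiv:1406.0169.

\bibitem{OAI}
OpenAI,
\emph{Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system},
preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
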